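\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\nc}{\newcommand}
\nc{\mc}{\mathcal}
\nc{\on}{\operatorname}
\nc{\vac}{|0\rangle}
\nc{\Z}{\mathbb{Z}}
\nc{\C}{\mathbb{C}}
\nc{\PP}{\mathbb{P}}
\nc{\MM}{\mathbb{M}}
\nc{\V}{\mathcal{V}}
\nc{\HH}{\mathcal{H}}
\nc{\wt}{\on{wt}}
\nc{\ord}{\on{ord}}
\nc{\Hom}{\on{Hom}}
\nc{\Res}{\on{Res}}
\nc{\ov}{\overline}
\nc{\bd}{\bar{\delta}}
\nc{\tp}{\tilde{p}}

\begin{document}

\title[A Verlinde inequality for orbifold conformal blocks]
{A Verlinde inequality and the finiteness of orbifold conformal blocks}
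\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a self-dual vertex operator algebra of CFT type. We bound
the Hilbert series of its orbifold conformal blocks, on any pointed
$G$--cover, by a product of ratios of characters. No rationality,
cofiniteness, unitarity or finite generation is assumed. We deduce that
if $\log \dim V_k = O(\sqrt{k})$, then the conformal blocks of $V$ are
finite-dimensional if and only if its character is modular, and that
this happens exactly when the character satisfies
$\chi(e^{-\beta}) \sim S e^{\kappa/\beta}$. In that case all spaces of
orbifold conformal blocks in genus $g$ with $n$ irreducible ordinary
modules have dimension at most $S^{-4g-2n}$. The proof counts the zeros
of a determinant of correlation functions.
\end{abstract}

\maketitle

\section{Introduction}

A vertex algebra $V$ attaches a vector space of conformal blocks to a
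pointed curve whose marked points carry $V$--modules (see \cite{FB}).
If a finite group $G$ acts on $V$, the curve may be replaced by a
pointed $G$--cover $C \to X$ and the modules by twisted modules. One
then obtains the orbifold conformal blocks of Frenkel and Szczesny
\cite{FS}, which Szczesny \cite{Sz} assembled into twisted $D$--modules
on the stack of pointed $G$--covers. These constructions apply to every
$V$. What one hopes to get from them (a logarithmic extension to the
boundary, a modular functor, a Verlinde formula) requires the blocks to
be finite-dimensional. The first questions are therefore when this is
the case, and how large the blocks can be.

The known answers are sufficient conditions on the algebraic structure
of $V$. If $V$ is $C_2$--cofinite, its untwisted blocks are
finite-dimensional \cite{AN,DGT} and its characters are modular
\cite{Z,M}. Twisted blocks of integrable affine algebras are treated in
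\cite{Da,HK,DM}, and totally ramified cyclic covers in \cite{GLZ}.
Arakawa and Kawasetsu \cite{AK} extended the modularity of characters
to quasi-lisse algebras, whose genus one blocks are studied in
\cite{AEL,SYZ}. Most recently, $C_2$--cofiniteness has been derived
from the finite-dimensionality of Zhu's algebra when $V$ is simple and
either strongly finitely generated \cite{DGRZ} or unitary \cite{DRXZ}.

We show that both questions are governed by the character
\[
\chi(q) = \sum_{k \geq 0} \dim V_k \, q^k .
\]
Our only standing assumption is that $V$ is self-dual and of CFT type.
Let $h(q)$ be the Hilbert series of a space of orbifold coinvariants
over a curve $X$, with highest weight modules at the marked points, so
that $h(1)$ is its dimension. We prove that for \emph{every}
nonconstant map $f : X \to \PP^1$,
\begin{equation} \label{intro}
h(q) \; \leq \; \prod_{x \in X}
\frac{\chi_{M_x}(q^{1/e_x})}{\chi(q)^{e_x}}
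\end{equation}
for all $q>0$ inside the disk of convergence of $\chi$ (Theorem
\ref{Verlinde}). Here $e_x$ is the ramification index of $f$, and $M_x$
is the module at $x$, which is $V$ if $x$ is unmarked. For $X = \PP^1$
and $q \to 1$, this bounds the dimension of the space of blocks by the
product of the quantum dimensions of the modules. In a unitary rational
theory that bound is a consequence of the Verlinde formula, which
explains our title.

The inequality leads to a necessary and sufficient condition for
finiteness (Theorem \ref{Main}). Suppose that
$\log \dim V_k = O(\sqrt{k})$, as is the case for all strongly finitely
generated $V$. Then the following are equivalent:
\begin{itemize}
\item all spaces of orbifold conformal blocks with irreducible ordinary
modules are finite-dimensional, for all $G$ and in all genera;
\item the $SL_2(\Z)$--translates of $q^{-c/24}\chi(q)$ span a
finite-dimensional space;
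\item $\chi(e^{-\beta}) \sim S e^{\kappa/\beta}$ as $\beta \to 0$, for
some constants $S>0$ and $\kappa$.
\end{itemize}
Thus modular invariance, usually a consequence of a finiteness
condition, itself implies finiteness in every genus, and it is forced
by the leading asymptotics of the character. The constant $D = 1/S$
gives explicit bounds. In genus $g$ with $n$ marked points the blocks
have dimension at most $D^{4g+2n}$, and every twisted Zhu algebra has
length at most $D^2$ as a bimodule over itself.

To prove \eqref{intro} we insert a vector of $V^{\otimes \deg f}$ along
a moving fiber of $f$ and another along a fixed fiber. We then form the
determinant of the resulting correlation functions over all vectors of
weight at most $N$. Self-duality shows that it is nonzero. If there
were too many conformal blocks, it would have more zeros than poles.

Several ideas come from elsewhere. The relation between branched covers
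and permutation-twisted modules of $V^{\otimes \ell}$ is developed in
\cite{BDM,Gu}, and is used for a growth estimate in \cite{DRXZ}. A
comparison of characters through ranks of bilinear forms appears in
\cite{DGRZ}. The constant $S$ is the asymptotic dimension of Kac and
Wakimoto \cite{KW}, and quantum dimensions are defined through
characters in \cite{DJX}. Finally, $D^2$ plays the role of the
$\mu$--index of a conformal net, whose finiteness bounds the sectors of
the net \cite{KLM,LX}.

Our results concern one smooth cover at a time. We do not prove that
the $D$--modules of \cite{Sz} are locally free or extend to the
boundary, and we do not know whether the growth assumption above can be
dropped.

Sections \ref{VOA} and \ref{Blocks} collect what we need about twisted
modules and correlation functions. Section \ref{Shifts} contains the
linear algebra, and section \ref{Inequality} proves \eqref{intro}. In
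section \ref{Zhu} we apply the same method to twisted Zhu algebras, and
section \ref{Finiteness} proves the finiteness criterion.

\section{Vertex algebras and twisted modules} \label{VOA}

We refer to \cite{FB,FHL} for vertex algebras and to \cite{DLM} for
twisted modules. Throughout, $V = \bigoplus_{k \geq 0} V_k$ is a
conformal vertex algebra of central charge $c$ with
$\dim V_k < \infty$ and $V_0 = \C\vac$. We assume that it has a
nondegenerate invariant bilinear form $(\,,)$, normalized by
$(\vac,\vac)=1$. Tensor powers of $V$ satisfy the same assumptions.

For a graded space $M = \bigoplus_{d \geq 0} M_d$ we write
\[
\chi_M(q) = \sum_d \dim M_d \, q^d, \qquad
\ov{M} = \prod_d M_d, \qquad
M_{\leq N} = \bigoplus_{d \leq N} M_d .
\]
A linear automorphism of $M$ is \emph{filtered} if it maps each
$M_{\leq N}$ onto itself. We put $\chi = \chi_V$ and
\[
\rho(q) = \chi(q^{1/2})/\chi(q)^2 .
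\]
Until section \ref{Finiteness}, $q$ is a real number with $0<q<1$ that
is smaller than the radius of convergence of $\chi$.

Define $B(a,b)$ by letting $B(a,b)\vac$ be the component of $Y(a,1)b$
in $V_0$.

\begin{lemma} \label{Gram}
The form $B$ is nondegenerate on $V_{\leq N}$ for every $N$.
\end{lemma}

\begin{proof}
By invariance,
\[
B(a,b) = (\vac, Y(a,1)b)
= (e^{L_{-1}} e^{L_1} (-1)^{L_0} a, b)
= (e^{L_1}(-1)^{L_0} a, e^{L_1} b).
\]
The operators $e^{L_1}$ and $(-1)^{L_0}$ are filtered automorphisms,
and $(\,,)$ is nondegenerate on $V_{\leq N}$.
\end{proof}

Let $\sigma$ be an automorphism of $V$ of order $T \geq 1$. By a
$\sigma$--\emph{twisted module} we always mean one with a grading
$M = \bigoplus_{d \in \frac{1}{T}\Z_{\geq 0}} M_d$ such that
$a_{(k)} M_d \subset M_{d + \wt a - k - 1}$. Equivalently,
\begin{equation} \label{scaling}
Y(t^{L_0} a, t z) = t^{\deg} \, Y(a,z) \, t^{-\deg}.
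\end{equation}
We call $M$ \emph{ordinary} if all $M_d$ are finite-dimensional, and a
\emph{highest weight module} if moreover it is generated by one vector
of $M_0$. Irreducible ordinary modules, graded so that $M_0 \neq 0$,
are highest weight modules.

By locality, each homogeneous component of
$Y(a_1,z_1) \cdots Y(a_e,z_e) v$ is the expansion of a Laurent
polynomial in the $z_j^{1/T}$ divided by a power of
$\prod_{i<j} (z_i - z_j)$. We may therefore give the $z_j$ distinct
nonzero values, with chosen $T$--th roots, and obtain an element of
$\ov{M}$. The graded dual $M' = \bigoplus M_d^*$ is a
$\sigma^{-1}$--twisted module, with
\begin{equation} \label{dual}
\langle Y(a,z) v', v \rangle =
\langle v', Y(e^{zL_1} (-z^{-2})^{L_0} a, z^{-1}) v \rangle .
\end{equation}

Let $o(a) \in \on{End} M_0$ be the component of $Y(a,1)$ that maps
$M_0$ to $M_0$. We use the following results of \cite{DLM}. The twisted
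Zhu algebra $A_\sigma(V)$ is an associative algebra which is a quotient
of $V$ as a vector space, and it acts on $M_0$ through
$a \mapsto o(a)$. Every $A_\sigma(V)$--module is of the form $M_0$. The
map $M \mapsto M_0$ is a bijection between the isomorphism classes of
irreducible objects on the two sides.

\section{Orbifold conformal blocks} \label{Blocks}

\subsection{Coinvariants}

We recall the definition from \cite{FS,Sz}, in coordinates. Let the
finite group $G$ act on $V$ by conformal automorphisms. Let $X$ be a
smooth connected projective curve with marked points $p_1, \dots, p_n$,
where $n \geq 1$. Let $\pi : C \to X$ be a $G$--cover, unramified away
from the $p_i$, with chosen points $\tp_i \in \pi^{-1}(p_i)$. Denote by
$\sigma_i$ the monodromy at $\tp_i$ and by $T_i$ its order. Let $M_i$
be a $\sigma_i$--twisted module, and put
\[
\MM = M_1 \otimes \cdots \otimes M_n, \qquad
C^\circ = C \setminus \pi^{-1}\{p_1, \dots, p_n\}.
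\]

The algebra $V$ defines a $G$--equivariant vector bundle $\V$ on $C$. A
function $z$ trivializes $\V$ wherever $dz \neq 0$, and two such
trivializations differ at each point by a filtered automorphism of $V$.
Choose a coordinate $z_i$ at $p_i$ and a root $z_i^{1/T_i}$ at $\tp_i$.
A $G$--invariant section $\xi$ of $\V \otimes \Omega$ on $C^\circ$ has
an expansion $\sum_j a_j f_j(z_i^{1/T_i}) \, dz_i$ at $\tp_i$, and acts
on $M_i$ by $\Res_{z_i} \sum_j f_j Y(a_j,z_i)$. Summing over $i$ gives
its action on $\MM$.

\begin{definition}
The space of \emph{coinvariants} $\HH$ is the quotient of $\MM$ by the
span of all vectors $\xi \cdot v$. A \emph{conformal block} is a linear
functional on $\HH$.
\end{definition}

A change of the coordinate $z_i$ acts on $M_i$ through the grading and
the operators $L_k$, $k>0$. It identifies the resulting spaces of
coinvariants and fixes $(M_i)_0$. We may therefore choose the $z_i$ as
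we please. We set $M_x = M_i$ for $x = p_i$, and $M_x = V$ for all
other $x \in X$.

\subsection{Correlation functions}

The next statement is the propagation of vacua. The argument is the
usual one (cf.\ \cite{FB,GLZ}), and we include it to cover arbitrary
$G$.

\begin{proposition} \label{Propagation}
A conformal block $\varphi$ determines functions
$\langle a_1(x_1) \cdots a_k(x_k) \,|\, v \rangle_\varphi$, linear in
$a_j \in \V_{x_j}$ and $v \in \MM$, and equal to $\varphi(v)$ for
$k=0$. They are regular where the $x_j \in C^\circ$ have distinct
images in $X$, and have the following properties.
\begin{enumerate}
\item[(a)] They are symmetric and $G$--invariant in each argument, and
insertions of $\vac$ may be omitted.
\item[(b)] The expansion at $x_1 = \tp_i$ is obtained by deleting
$a_1(x_1)$ and applying $Y(a_1, z_i(x_1))$ to the $i$--th factor of
$v$.
\item[(c)] In a local coordinate $z$, the expansion at $x_1 = x_2$ is
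obtained by deleting $a_1(x_1)$ and applying
$Y(a_1, z(x_1) - z(x_2))$ to $a_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the strong residue theorem on $X \setminus \{p_i\}$, the invariance
of $\varphi$ means that the series in (b) for $k=1$ are the expansions
of a single $G$--invariant section of $\V^*$ on $C^\circ$. Call its
value $\varphi_x(a \otimes v)$. We claim that $\varphi_x$ is a
conformal block for the cover with the additional marked point $x$,
carrying $V$. By $G$--invariance we may assume that $x$ and $\tp_1$ lie
on the same component of $C$.

Let $\xi$ be an invariant section on $C^\circ \setminus Gx$. As
$C^\circ$ is affine, $\xi$ is the sum of the $G$--translates of a
section with a pole only at $x$. Extend the latter to
$C^\circ \times C^\circ$ with poles only on the diagonal. This puts
$\xi$ in a family $\xi_{x'}$, $x' \in C^\circ$. Extend $a$ to a section
of $\V$ as well. Then
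$\Phi(x') = \varphi_{x'}(\xi_{x'} \cdot (a \otimes v))$ is regular on
$C^\circ$, and it suffices to show that its expansion at $x' = \tp_1$
vanishes.

Write $z$ for $z_1$ and put $z' = z(x')$. The coefficients of
$\xi_{x'}$ as a series in $z'$ are invariant sections on $C^\circ$.
Apply the invariance of $\varphi$ under these sections to $Y(a,z')v$.
This replaces the terms of $\Phi$ at $p_2, \dots, p_n$ by a term at
$p_1$, and $\Phi$ becomes the value of $\varphi$ on
\[
\Bigl( \Res_{z-z'} Y(Y(\xi,z-z')a,z')
+ \Res_z Y(a,z')Y(\xi,z) - \Res_z Y(\xi,z)Y(a,z') \Bigr) v .
\]
In the three terms $\xi = \xi_{x'}$ is expanded for $|z-z'| \ll |z'|$,
$|z| \ll |z'|$ and $|z| \gg |z'|$ respectively. The sum is zero by the
twisted Jacobi identity, which proves the claim.

Iterating, we obtain functions satisfying (b) and (c). They are
determined by their iterated expansions at $\tp_1$, so locality and
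$Y(\vac,z) = \on{Id}$ give (a). Finally, let $\xi$ be an invariant
section on $C^\circ \setminus Gx$ with polar part $a \, dz/(z - z(x))$
at $x$. Applying it to $\vac \otimes v$ gives
\begin{equation} \label{reduction}
\varphi_x(a \otimes v) = - \varphi(\xi \cdot v).
\end{equation}
Since $\xi$ can be chosen to depend regularly on $x$, joint regularity
follows by induction on $k$.
\end{proof}

Suppose now that $M_i$ is generated by $v_i \in (M_i)_0$, and put
$v = v_1 \otimes \cdots \otimes v_n$. Fix $x_0 \in C^\circ$ and a
coordinate there. By \eqref{reduction}, each $a \in V$ defines an
element $[a] \in \HH$ with
$\varphi([a]) = \langle a(x_0) \,|\, v \rangle_\varphi$. These elements
span $\HH$. Indeed, if $\varphi$ kills them, then all correlation
functions against $v$ vanish by (a) and (c), and so $\varphi = 0$ by
(b).

\begin{definition}
Let $F_k \HH$ be the image of $V_{\leq k}$. The \emph{Hilbert series}
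of $\HH$ at $x_0$ is
$h(q) = \sum_k \dim (F_k\HH / F_{k-1}\HH) \, q^k$.
\end{definition}

\subsection{Insertions along the fibers of a map} \label{Fibers}

Let $f : X \to \PP^1$ have degree $\ell \geq 1$, let $w$ be a
coordinate on $\PP^1$, and put $W = V^{\otimes \ell}$. Consider the
tuples $(x_1, \dots, x_\ell) \in (C^\circ)^\ell$ whose images in $X$
are the $\ell$ distinct points of a fiber of $f$. They form a finite
\'etale cover of an open subset of $\PP^1$. Let $\Sigma$ be the smooth
compactification of one of its components. It comes with maps
$x_j : \Sigma \to C$ and $w : \Sigma \to \PP^1$. For
$u = a_1 \otimes \cdots \otimes a_\ell \in W$ and $y \in \Sigma$ we
abbreviate
\[
u(y) = a_1(x_1(y)) \cdots a_\ell(x_\ell(y)),
\]
where $\V$ is trivialized by $w$. A correlation function containing
$u(y)$ is a rational function on $\Sigma$.

Let $y \in \Sigma$ lie over $w_0$. Put $s = w - w_0$, or $s = 1/w$ if
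$w_0 = \infty$. At each $x \in f^{-1}(w_0)$ use a coordinate $z$ with
$z^{e_x} = s$. Let
\[
M(w_0) = \bigotimes_{x \in f^{-1}(w_0)} M_x ,
\]
graded by giving $(M_x)_d$ the degree $d/e_x$. Fix $\varphi$ and all
insertions outside this fiber. The correlation function is then a
linear functional $\lambda$ on $M(w_0)$.

\begin{lemma} \label{Collision}
There is a linear map $\Theta_y : W \otimes M(w_0) \to \ov{M(w_0)}$,
independent of $\lambda$, with the following property. For homogeneous
$u \in W$ and $m \in M(w_0)$, the correlation function with $m$ in the
fiber and with $u(y')$ inserted has at $y' = y$ the expansion
\[
s^{\mp \wt u - \deg m} \sum_d s^d \,
\lambda\bigl(\Theta_y(u \otimes m)_d\bigr).
\]
The upper sign holds for $w_0 \neq \infty$ and the lower one for
$w_0 = \infty$. If $f$ is unramified over $w_0$, then
$\Theta_y(u \otimes m) = Y(Ru,1)m$ for a filtered automorphism $R$ of
$W$.
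\end{lemma}

\begin{proof}
By (a), after acting on the $a_j$ by elements of $G$, we may assume
that the $x_j(y')$ which approach the orbit over $x$ all approach the
point at which $M_x$ sits. With $t = s^{1/e_x}$, their coordinates are
$z = t\zeta$, where $\zeta^{e_x} = 1$. The change of coordinates from
$w$ to $z$ at $z = t\zeta$ differs from the one at $z = \zeta$ by
dilations. It therefore sends $a$ to $s^{\mp \wt a} t^{L_0} R_\zeta a$,
where $R_\zeta$ is a filtered automorphism independent of $t$.

As a function of the coordinates $z_j$ of the points near $x$, the
correlation function becomes holomorphic in the $z_j^{1/T}$ after
multiplication by a power of $\prod z_j \prod (z_i - z_j)$, where $T$
is the order of the monodromy at $x$. Its Taylor series is given by (b)
or (c). Collect the homogeneous terms and use \eqref{scaling}. The
effect is to replace $m_x \in (M_x)_d$ by
$t^{\deg - d} \prod_\zeta Y(R_\zeta a_\zeta, \zeta) \, m_x$. This
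applies simultaneously at all $x \in f^{-1}(w_0)$, and gives the
result.
\end{proof}

We normalize the order of vanishing at $y$ by $\ord_y s = 1$. Let
$\epsilon_y$ be the ramification index of $w : \Sigma \to \PP^1$ at
$y$, divided by the degree of this map. The $\epsilon_y$ add up to $1$
over each fiber, and every nonzero rational function $\Delta$ on
$\Sigma$ satisfies
\begin{equation} \label{degree}
\sum_{y \in \Sigma} \epsilon_y \ord_y \Delta = 0 .
\end{equation}

\section{Determinants and shifts} \label{Shifts}

Let $U$ be a nonzero $\Z_{\geq 0}$--graded space whose character has
radius of convergence greater than $q$. Choose a homogeneous basis
$u_1, u_2, \dots$ of weights $n_1 \leq n_2 \leq \cdots$, and put
$r_N = \dim U_{\leq N}$. Let $M$ be graded by
$\frac{1}{T}\Z_{\geq 0}$ for some $T$, and let
$\Theta : U \to \ov{M}$ be linear.

\begin{definition}
The \emph{shift} $\delta_N(\Theta)$ is the least value of
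$\sum_{j \leq r_N} (d_j - n_j)$ over all choices of degrees $d_j$ and
functionals $\lambda_j \in M_{d_j}^*$ such that
$\det (\lambda_j(\Theta u_i))_{i,j \leq r_N} \neq 0$. It is $+\infty$
if $\Theta$ is not injective on $U_{\leq N}$.
\end{definition}

The shift does not change if $\Theta$ is precomposed with a filtered
automorphism of $U$. If the $M_d$ are finite-dimensional, let
$d_1^M \leq d_2^M \leq \cdots$ be the degrees of a homogeneous basis of
$M$, and put
\[
\delta_N(U,M) = \sum_{j \leq r_N} (d_j^M - n_j).
\]
The functionals in a nonzero determinant are linearly independent, so
$\delta_N(\Theta) \geq \delta_N(U,M)$.

\begin{lemma} \label{Order}
Let $\lambda_1, \dots, \lambda_{r_N}$ be any functionals on $M$. Then
\[
\det \Bigl( s^{-n_i} \sum_d s^d \lambda_j((\Theta u_i)_d)
\Bigr)_{i,j \leq r_N}
\]
has order at least $\delta_N(\Theta)$ in $s$. If the $\Theta u_i$ are
replaced by arbitrary elements of $\ov{M}[s^{1/T}]$, the order is still
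at least $\delta_N(U,M)$.
\end{lemma}

\begin{proof}
Expand by multilinearity in the columns. The term in which column $j$
contributes its part of degree $d_j$ is $s^{\sum (d_j - n_j)}$ times
the determinant formed with the restrictions
$\lambda_j|_{M_{d_j}}$. This determinant vanishes unless the
restrictions are linearly independent. Both claims follow.
\end{proof}

For either kind of shift we define the \emph{mean shift}
\[
\bd = \frac{1-q}{\chi_U(q)} \sum_{N \geq 0} \delta_N \, q^N
\; \in \; (-\infty, +\infty].
\]
The same average of the sequence $r_N$ equals $1$. If
$\delta_N = \sum_{n_j \leq N} (d_j - n_j)$ for one fixed sequence
$d_j \geq 0$, then
\begin{equation} \label{mean}
\bd = \frac{1}{\chi_U(q)} \sum_j (d_j - n_j) \, q^{n_j}.
\end{equation}

\begin{lemma} \label{Jensen}
\begin{enumerate}
\item If the $M_d$ are finite-dimensional, then
\[
q^{\bd(\Theta)} \leq q^{\bd(U,M)} \leq \chi_M(q)/\chi_U(q).
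\]
\item If $\Theta$ and $\Theta'$ are injective, then
$\bd(\Theta \otimes \Theta') = \bd(\Theta) + \bd(\Theta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mean}, $\bd(U,M)$ is the expectation of $d_j^M - n_j$ for the
probabilities $q^{n_j}/\chi_U(q)$. The function $x \mapsto q^x$ is
decreasing and convex, so (1) is Jensen's inequality.

For (2), call the lowest nonzero component of a vector of $\ov{M}$ its
initial term. The initial terms of a $k$--dimensional subspace span a
$k$--dimensional space. Hence, adding to each $u_j$ a combination of
its predecessors, we can make the initial terms of the $\Theta u_j$
linearly independent. Let $d_j$ be their degrees. A nonzero determinant
needs, for each $j$, a separate functional of degree at least $d_j$.
Functionals dual to the initial terms give a triangular matrix with
nonzero diagonal. So
$\delta_N(\Theta) = \sum_{n_j \leq N} (d_j - n_j)$ for all $N$. The
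tensor product of two such bases is again compatible with the
filtration and has independent initial terms. Now (2) follows from
\eqref{mean}.
\end{proof}

For a twisted module $M$ and $0 \neq v \in M_0$ we put
\[
\Theta_v : V \to \ov{M}, \qquad a \mapsto Y(a,1)v .
\]
Since $Y(a,1)\vac = e^{L_{-1}} a$, we have $\bd(\Theta_{\vac}) = 0$.

\section{The Verlinde inequality} \label{Inequality}

\begin{theorem} \label{Verlinde}
Let $M_1, \dots, M_n$ be highest weight modules on a pointed $G$--cover
of $X$, and let $f : X \to \PP^1$ be nonconstant. Let $h(q)$ be the
Hilbert series of $\HH$ at a point $x_0$ such that the fiber of $f$
through $\pi(x_0)$ contains no marked point and no ramification point.
Then
\[
h(q) \; \leq \; \prod_{x \in X}
\frac{\chi_{M_x}(q^{1/e_x})}{\chi(q)^{e_x}} .
\]
\end{theorem}

All but finitely many factors equal $1$. The right side is allowed to
be infinite.

\begin{proof}
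We may assume $\HH \neq 0$. Choose $w$ so that $x_0$ lies over $0$ and
the fiber over $\infty$ contains no marked point and no ramification
point. Let $P \subset \C$ consist of the branch values of $f$ and the
$f(p_i)$.

Choose homogeneous vectors $c_1, \dots, c_r \in V$ whose classes
$[c_k]$ are linearly independent, and blocks $\varphi_j$ with
$\varphi_j([c_k]) = \delta_{jk}$. Let $E$ be the graded span of the
$c_k$, and put $U = W \otimes E$. For $u' \in W$, let $u'(\infty)$
denote the insertion of its factors at fixed lifts of the points of
$f^{-1}(\infty)$, in the coordinate $1/w$. Define
\[
\Delta_N(y) = \det \Bigl(
\bigl\langle u(y) \; c_k(x_0) \; u'(\infty) \,\big|\, v
\bigr\rangle_{\varphi_j} \Bigr).
\]
Here $u$ and $u'$ run over a homogeneous basis of $W$. The rows are the
pairs $(u,k)$ with $\wt u + \wt c_k \leq N$, and the columns are the
pairs $(u',j)$ with $\wt u' + \wt c_j \leq N$. This is a rational
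function on $\Sigma$, regular except over $P \cup \{0,\infty\}$. We
estimate its order at each of these points.

\medskip
\noindent \emph{Points over $\infty$.} By Lemma \ref{Collision}, the
entry in row $(u,k)$ and column $(u',j)$ is
\[
s^{\wt u - \wt u'} \bigl( B(Ru,u') \, \delta_{jk} + O(s) \bigr).
\]
Rows and columns have the same index set, so the powers of $s$ cancel
in the determinant. The matrix of constant terms is block diagonal, and
its $k$--th block is the form $B(R\,\cdot,\cdot)$ on
$W_{\leq N - \wt c_k}$. By Lemma \ref{Gram} it is invertible. Thus
$\Delta_N \neq 0$ and $\ord_y \Delta_N = 0$.

\medskip
\noindent \emph{Points over $0$.} Here $M(0) = W$, and the vector in
the fiber is $c_k$ at $x_0$ and $\vac$ elsewhere. Restricting
$\Theta_y$ to such vectors gives a map $\Psi_y : U \to \ov{W}$. The
functional $\lambda$ of Lemma \ref{Collision} depends only on the
column. Lemmas \ref{Order} and \ref{Jensen} give
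\[
\ord_y \Delta_N \geq \delta_N(\Psi_y), \qquad
q^{\bd(\Psi_y)} \leq \frac{\chi_W(q)}{\chi_U(q)}
= \frac{1}{\chi_E(q)} .
\]

\noindent \emph{Points over $w_0 \in P$.} The vector $m$ in the fiber
is a fixed tensor product of vacua and vectors $v_i$, and has degree
$0$. Put $\theta_y(u) = \Theta_y(u \otimes m)$. The correlation
function without $u(y)$ is a functional on $M(w_0) \otimes E$ that
depends only on the column. So
$\ord_y \Delta_N \geq \delta_N(\Psi_y)$, where now
$\Psi_y = \theta_y \otimes \on{Id}_E$. Since $\Delta_N \neq 0$ for all
$N$, the map $\theta_y$ is injective, and
$\bd(\Psi_y) = \bd(\theta_y)$.

\medskip
By \eqref{degree} we have $\sum_y \epsilon_y \delta_N(\Psi_y) \leq 0$,
where $y$ runs over the points above $P \cup \{0\}$. Averaging over $N$
gives $\sum_y \epsilon_y \bd(\Psi_y) \leq 0$, that is,
$\prod_y q^{\epsilon_y \bd(\Psi_y)} \geq 1$. Therefore
\begin{equation} \label{refined}
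\chi_E(q) \; \leq \; \prod_{w_0 \in P} \;
\max_{w(y) = w_0} q^{\bd(\theta_y)} .
\end{equation}
By Lemma \ref{Jensen},
\begin{equation} \label{local}
q^{\bd(\theta_y)} \leq \frac{\chi_{M(w_0)}(q)}{\chi(q)^{\ell}}
= \prod_{x \in f^{-1}(w_0)}
\frac{\chi_{M_x}(q^{1/e_x})}{\chi(q)^{e_x}} .
\end{equation}
Finally, let the $[c_k]$ exhaust a basis of $\HH$ adapted to the
filtration. Then $\chi_E(q)$ increases to $h(q)$.
\end{proof}

\begin{corollary} \label{Special}
\begin{enumerate}
\item If $X = \PP^1$ and $\chi$ converges in the unit disk, then
\[
\dim \HH \; \leq \; \liminf_{q \to 1} \prod_{i=1}^n
\frac{\chi_{M_i}(q)}{\chi(q)} .
\]
\item We have $\rho(q) \geq 1$.
\item The untwisted coinvariants of the module $V$ on an elliptic curve
satisfy $h(q) \leq \rho(q)^4$, for general $x_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $f = \on{Id}$. For (2) take $f(z) = z^2$ and the single
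module $V$ on $\PP^1$. The functional $(\vac,\cdot)$ is a block, so
$1 \leq h(q) \leq \rho(q)^2$. For (3) take $f = \wp$.
\end{proof}

\section{Twisted Zhu algebras} \label{Zhu}

Theorem \ref{Verlinde} involves the characters of the modules, about
which we know nothing in general. We now bound the contribution of an
irreducible module to \eqref{refined} in terms of $\chi$ alone. Let
$\sigma$ have order $T$, and let $M$ be a $\sigma$--twisted module, not
necessarily ordinary.

\begin{lemma} \label{Negative}
For $0 \neq v \in M_0$ and all $N$ we have
$\delta_N(\Theta_v) \leq 0$.
\end{lemma}

\begin{proof}
Choose $v' \in M_0^*$ with $\langle v',v \rangle = 1$. Let $a,b$ run
over a homogeneous basis of $V_{\leq N}$, and let $K$ be the sum of the
weights of this basis. With $z = t^T$, consider the rational function
\[
\Delta(t) = \det \bigl( z^{\wt a}
\langle v', Y(a,z) Y(b,1) v \rangle \bigr)_{a,b} .
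\]
The function $\langle v', Y(a,z_1)Y(b,z_2)v \rangle$ is homogeneous of
degree $-\wt a - \wt b$, and is unchanged when $(a,z_1)$ and $(b,z_2)$
are exchanged. So $t \mapsto 1/t$ transposes the matrix, and
$\Delta(1/t) = \Delta(t)$.

On $\C^*$, poles can occur only where $t^T = 1$. There the entries are
\[
(z-1)^{-\wt a - \wt b} \bigl( B(\sigma^j a, b) + O(z-1) \bigr)
\]
for some $j$. By Lemma \ref{Gram}, $\Delta$ is nonzero and has a pole
of order $2K$ at each of these $T$ points. Its orders at $t=0$ and
$t=\infty$ are equal, so each is at most $KT$. In other words, the
order of $\Delta$ in $z$ at $0$ is at most $K$.

On the other hand, at $z=0$ the entries expand as
$\langle v', Y(b,1) z^{\deg} \Theta_v(a) \rangle$. By Lemma
\ref{Order}, the order is at least $\delta_N(\Theta_v) + K$.
\end{proof}

Put $W = V \otimes V$ and
$\mc{E}(M) = \bigoplus_{i,j} \Hom(M_i,M_j)$, graded by $i+j$. The
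first factor of $W$ acts on the target, and the second acts on the
source by formula \eqref{dual}. This makes $\mc{E}(M)$ a
$(\sigma \otimes \sigma^{-1})$--twisted $W$--module. For ordinary $M$
it is $M \otimes M'$.

\begin{proposition} \label{TwoPoint}
Let $c_1, \dots, c_r \in V_{\leq H}$, and suppose that the map
\[
\Theta : W^{\oplus r} \to \ov{\mc{E}(M)}, \qquad
(u_1, \dots, u_r) \mapsto \sum_k Y(u_k,1) \, o(c_k)
\]
is injective. Then $q^{\bd(\Theta)} \leq q^{-H/2} \rho(q)^2 / r$.
\end{proposition}

\begin{proof}
Consider the cyclic cover $t \mapsto z = t^T$ of $X = \PP^1$, with $M$
at $0$ and $M'$ at $\infty$. By \eqref{dual}, the canonical pairing is
a conformal block. Take $w = f(z) = z + 1/z$, and let $\Sigma$ be the
$t$--line, with $x_1 = t$ and $x_2 = 1/t$. At both marked points we
pass to the coordinate $1/w$. This does not affect vectors of degree
$0$, so for $v \in M_0$ and $v' \in M_0^*$ we have
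\[
\langle c_k(1) \,|\, v \otimes v' \rangle
= \langle v', o(c_k) v \rangle ,
\]
where $c_k$ is inserted at $t=1$ in the coordinate $z$.

Put $U = W^{\oplus r}$. Elements of $M \otimes M'$ are functionals on
$\mc{E}(M)$, and they separate its points. So we can choose homogeneous
$m_1, \dots, m_{r_N} \in M \otimes M'$ that attain the minimum defining
$\delta_N(\Theta)$. Let
\[
\Delta_N(y) = \det \bigl(
\langle u(y) \; c_k(1) \,|\, m_j \rangle \bigr),
\]
with rows $(u,k)$, where $u$ runs over a homogeneous basis of
$W_{\leq N}$. This function is regular except over
$w = \infty, 2, -2$.

Over $\infty$, Lemma \ref{Collision} and \eqref{dual} show that the
entries are
\[
s^{\wt u - \deg m_j} \bigl(
\langle m_j, Y(Ru,1) \, o(c_k) \rangle + O(s^{1/T}) \bigr)
\]
for a filtered automorphism $R$ of $W$. By the choice of the $m_j$, we
get $\Delta_N \neq 0$ and $\ord_y \Delta_N = -\delta_N(\Theta)$.

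Over $\pm 2$ the fiber of $f$ is the double point $z = \pm 1$. So
$M(\pm 2)$ is the space $V^{1/2}$, by which we mean $V$ with all
weights halved. Over $-2$ we argue as for the points of $P$ in Theorem
\ref{Verlinde}, and find
\[
\ord_y \Delta_N \geq \delta_N\bigl(U, (V^{1/2})^{\oplus r}\bigr).
\]

Over $2$ the vector in the fiber is $c_k$, and $\lambda$ depends only
on the column. In the coordinate $s^{1/2}$, write
$c_k = \sum_{i \leq H} c_{k,i}$ with $c_{k,i} \in V_i$. Multiply each
row by $s^{H/2}$. The matrix then has the form in the second part of
Lemma \ref{Order}, with the vectors
$\sum_i s^{(H-i)/2} \Theta_y(u \otimes c_{k,i})$. Hence
\[
\ord_y \Delta_N \geq \delta_N(U, V^{1/2}) - r_N H/2 .
\]

Apply \eqref{degree} and average over $N$. We obtain
\[
\bd(\Theta) \; \geq \; \bd\bigl(U,(V^{1/2})^{\oplus r}\bigr)
+ \bd(U,V^{1/2}) - H/2 .
\]
By Lemma \ref{Jensen}, $q$ raised to the first two terms on the right
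is at most $\rho(q)$ and $\rho(q)/r$ respectively.
\end{proof}

\begin{theorem} \label{ZhuBound}
Suppose that $\chi$ converges in the unit disk and that
$\limsup_{q \to 1} \rho(q) = D < \infty$.
\begin{enumerate}
\item Every chain of two-sided ideals
$J_0 \supsetneq J_1 \supsetneq \cdots \supsetneq J_r$ in $A_\sigma(V)$
has $r \leq D^2$. In particular, there are at most $D^2$ irreducible
ordinary $\sigma$--twisted modules.
\item If $M$ is one of these modules and $0 \neq v \in M_0$, then
$\limsup_{q \to 1} q^{\bd(\Theta_v)} \leq D^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $c_k \in V$ represent an element of $J_{k-1} \setminus J_k$.
Let $M^k$ be a twisted module with $M^k_0 = A_\sigma(V)/J_k$, and put
$M = \bigoplus_{k=1}^r M^k$. On $M^k_0$ we have $o(c_k) \neq 0$, and
$o(c_l) = 0$ for $l>k$.

Apply Lemma \ref{Negative} to the algebra $W$ and the vector
$o(c_k) \in \mc{E}(M^k)_0$. It provides functionals on $\mc{E}(M^k)$
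that realize a shift $\leq 0$ on the $k$--th copy of $W_{\leq N}$.
Taken together over all $k$, they give a block triangular matrix with
invertible diagonal blocks. So $\delta_N(\Theta) \leq 0$ for all $N$.
In particular $\Theta$ is injective, and Proposition \ref{TwoPoint}
gives $r \leq q^{-H/2} \rho(q)^2$. Now let $q \to 1$. The last
assertion follows because non-isomorphic finite-dimensional irreducible
modules have distinct maximal ideals as annihilators.

(2) Choose $0 \neq v' \in M_0^*$. By Burnside's theorem there is
$c_1 \in V$ with $o(c_1) = v \otimes v'$. For $r=1$ we then have
$\Theta = \Theta_v \otimes \Theta_{v'}$. Lemmas \ref{Jensen} and
\ref{Negative} give
\[
\bd(\Theta) = \bd(\Theta_v) + \bd(\Theta_{v'}) \leq \bd(\Theta_v).
\]
Hence
$q^{\bd(\Theta_v)} \leq q^{\bd(\Theta)} \leq q^{-H/2}\rho(q)^2$.
\end{proof}

\section{Finiteness and modular invariance} \label{Finiteness}

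We say that $V$ has \emph{Cardy growth} if
$\log \chi(e^{-\beta}) = O(1/\beta)$ as $\beta \to 0^+$, or
equivalently if $\log \dim V_k = O(\sqrt{k})$. A strongly finitely
generated $V$ has Cardy growth, because it is spanned by ordered
monomials in the negative modes of its generators. If $V$ has Cardy
growth, then
\[
Z(\tau) = e^{-2\pi i c\tau/24} \chi(e^{2\pi i \tau})
\]
is holomorphic on the upper half-plane. We call the character
\emph{modular} if the functions $Z(\gamma\tau)$,
$\gamma \in SL_2(\Z)$, span a finite-dimensional space.

\begin{theorem} \label{Main}
The following conditions are equivalent.
\begin{enumerate}
\item The series $\chi$ converges in the unit disk, and
$\chi(q)/\chi(q^2)^2$ is bounded for $0<q<1$.
\item We have $\chi(e^{-\beta}) \sim S e^{\kappa/\beta}$ as
$\beta \to 0^+$, for some $S>0$ and some real $\kappa$.
\item $V$ has Cardy growth, and its character is modular.
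\item $V$ has Cardy growth, and the untwisted coinvariants of the
module $V$ are finite-dimensional on uncountably many non-isomorphic
elliptic curves.
\item $V$ has Cardy growth, and $\HH$ is finite-dimensional for every
finite group $G$ acting on $V$, every pointed $G$--cover, and all
irreducible ordinary twisted modules $M_1, \dots, M_n$.
\end{enumerate}
If they hold, then $D = 1/S \geq 1$, and in \emph{(5)} we have
\begin{equation} \label{uniform}
\dim \HH \; \leq \; D^{4g+2n},
\end{equation}
where $g$ is the genus of $X$.
\end{theorem}

\begin{proof}
The implications $(2) \Rightarrow (1)$ and $(5) \Rightarrow (4)$ are
clear. We prove
$(1) \Rightarrow (4) \Rightarrow (3) \Rightarrow (2) \Rightarrow (5)$.

\medskip
\noindent $(1) \Rightarrow (4)$. Let $K$ be an upper bound for $\rho$.
The function $\beta \log (K \chi(e^{-\beta}))$ does not increase when
$\beta$ is halved, so it is bounded above on $(0,1]$. This is Cardy
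growth. By Corollary \ref{Special}(3), the coinvariants on any elliptic
curve have dimension at most $K^4$.

\medskip
\noindent $(4) \Rightarrow (3)$. Let $\mc{O} = \C[G_4,G_6]$ be the ring
of modular forms. Let $\mc{M}$ be the quotient of the graded module
$V \otimes \mc{O}$ by the relations
\[
a_{(0)} b, \qquad
a_{(-2)} b + \sum_{k \geq 2} (2k-1) \, G_{2k} \, a_{(2k-2)} b ,
\]
where $a,b$ run over a homogeneous basis of $V$. The regular functions
on a punctured elliptic curve are spanned by $1$, $\wp$ and the
derivatives of $\wp$. So the specializations of $\mc{M}$ are the
coinvariants in (4).

Suppose that the vectors $L_{-2}^k \vac$, $k \geq 0$, are linearly
independent over $\mc{O}$ in $\mc{M}$. Fix finitely many of them and
finitely many relations. The vectors remain independent modulo these
relations at every specialization where a certain nonzero homogeneous
minor does not vanish. This excludes only finitely many elliptic
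curves. There are countably many such choices, so the coinvariants are
infinite-dimensional on all but countably many curves. This contradicts
(4).

Hence there is a nontrivial homogeneous relation
$\sum_k f_k L_{-2}^k \vac = 0$ in $\mc{M}$. We now use two facts from
\cite[\S 4]{Z}, also recalled in \cite[\S 5]{AK}. Both are identities
of formal series and need no finiteness hypothesis. First, after Zhu's
change of coordinates, the trace
$a \mapsto \on{tr}_V o(a) q^{L_0 - c/24}$, where $o(a)$ now denotes the
weight-preserving mode on all of $V$, factors through $\mc{M}$. Second,
it sends $L_{-2}^k \vac$ to a nonzero multiple of
$\vartheta^k Z + \sum_{j<k} g_{kj} \vartheta^j Z$. Here $\vartheta^k$
is the iterated Serre derivative, and $g_{kj}$ is a modular form of
weight $2k-2j$. So $Z$ satisfies a nonzero homogeneous linear
differential equation in $\vartheta$ with coefficients in $\mc{O}$. Its
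space of holomorphic solutions is finite-dimensional and stable under
$SL_2(\Z)$.

\medskip
\noindent $(3) \Rightarrow (2)$. Let $\mathbf{f}$ be a vector whose
entries are a basis chosen among the functions $Z(-1/(\tau+k))$,
$k \in \Z$. Then
$\mathbf{f}(\tau+1) = e^{2\pi i A} \mathbf{f}(\tau)$ for some matrix
$A$. The function $e^{-2\pi i \tau A} \mathbf{f}(\tau)$ is periodic. By
Cardy growth it grows at most exponentially as
$\on{Im} \tau \to \infty$, so it is meromorphic at the cusp. Setting
$\tau = 2\pi i x$, we obtain for $\on{Re} x > 0$ a convergent expansion
\[
e^{c/(24x)} \chi(e^{-1/x}) = \sum_\nu P_\nu(x) \, e^{\nu x}.
\]
The $P_\nu$ are nonzero polynomials of bounded degree, and the $\nu$
lie in finitely many progressions $\nu_0 - 4\pi^2 \Z_{\geq 0}$. Let
$\kappa$ be the largest real part of an exponent $\nu$.

We claim that an exponent with real part $\kappa$ is real. If not,
choose such an exponent $\nu$ with $|\on{Im} \nu|$ maximal. Put
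$x = t(1 - i\varepsilon)$, where $\varepsilon$ is small and has the
sign of $\on{Im} \nu$. As $t \to \infty$ the term of $\nu$ dominates,
and it grows at the exponential rate
$\kappa + \varepsilon \on{Im} \nu$. But $\chi$ has nonnegative
coefficients, so
\[
|\chi(e^{-1/x})| \leq \chi(e^{-\on{Re}(1/x)})
= \chi\bigl(e^{-1/(t(1+\varepsilon^2))}\bigr).
\]
Hence $\kappa + \varepsilon \on{Im} \nu \leq \kappa(1+\varepsilon^2)$,
which fails for small $\varepsilon$. This proves the claim.

Thus $\chi(e^{-\beta}) \sim S \beta^{-j} e^{\kappa/\beta}$, with $S>0$
and an integer $j \geq 0$. Then
$\rho(e^{-\beta}) \sim (2\beta)^j / S$. Since $\rho \geq 1$ by
Corollary \ref{Special}(2), we get $j=0$ and $S \leq 1$.

\medskip
\noindent $(2) \Rightarrow (5)$. Cardy growth is clear. Condition (2)
also gives
\begin{equation} \label{limit}
\lim_{q \to 1} \chi(q^{1/e})/\chi(q)^e = D^{e-1} .
\end{equation}
Let $L$ be a general line bundle of degree $g+1$ on $X$, so that
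$h^0(L) = 2$. For each $i$, the bundle $L(-p_i)$ is general of degree
$g$. It therefore has a unique effective divisor, which consists of $g$
distinct unmarked points. So $|L|$ defines a map $f$ of degree
$\ell \leq g+1$ whose fiber through $p_i$ is unramified and contains no
other marked point.

Apply \eqref{refined} to this $f$. For $y$ over $f(p_i)$, Lemma
\ref{Collision} shows that $\theta_y$ is
$\Theta_{v_i} \otimes \Theta_{\vac}^{\otimes (\ell-1)}$ up to a
filtered automorphism. So $\bd(\theta_y) = \bd(\Theta_{v_i})$. By
Theorem \ref{ZhuBound}(2), each of these $n$ fibers contributes at most
$D^2$ as $q \to 1$. By \eqref{local} and \eqref{limit}, the other
fibers together contribute at most $D$ to the power
\[
\sum_x (e_x - 1) = 2g - 2 + 2\ell \leq 4g .
\]
Since $\chi_E(q) \to \dim E$, this proves \eqref{uniform}.
\end{proof}

\begin{remark}
Condition (2) involves only the numbers $\dim V_k$. The conditions of
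the theorem therefore pass from $V$ to any other self-dual algebra of
CFT type with the same character. They hold if $V$ is quasi-lisse,
since $V$ is then strongly finitely generated and $Z$ satisfies a
modular differential equation \cite[Theorem 5.1]{AK}. For example, the
simple affine algebra of $\mathfrak{sl}_2$ at level $-4/3$ is not
$C_2$--cofinite, and has $Z = \eta(3\tau)^3/\eta(\tau)^3$. Here
$D^2 = 27$, so all its orbifold blocks with irreducible ordinary
modules have dimension at most $27^{2g+n}$.
\end{remark}

\begin{remark}
For an even positive definite lattice $\Lambda$, the algebra
$V_\Lambda$ has $D^2 = |\Lambda^*/\Lambda|$, and this is the number of
its irreducible modules. So Theorem \ref{ZhuBound}(1) is sharp. On a
hyperelliptic curve, Theorem \ref{Verlinde} bounds the vacuum blocks by
$D^{2g+2}$, while for $V_\Lambda$ their dimension is $D^{2g}$. So the
exponential rate in that bound cannot be improved.
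\end{remark}

\noindent {\bf Note:} Theorem \ref{Verlinde} also controls
infinite-dimensional blocks. Suppose that
$\chi(e^{-\beta}) \sim S \beta^{\alpha} e^{\kappa/\beta}$ with
$\alpha > 0$. Taking $q = e^{-1/k}$, we see that the vacuum
coinvariants on a curve with a map of degree $\ell$ to $\PP^1$ satisfy
\[
\dim F_k \HH = O\bigl(k^{\alpha(2g-2+2\ell)}\bigr).
\]

\end{document}
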